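# A short proof of the existence of chaotic orbits for systems of nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Patrizi and Valdinoci constructed multibump solutions of nonlocal systems with a slowly modulated periodic potential. We give a short, self-contained proof of their theorem. It compares a constrained minimizer with one competitor per period and uses no regularity theory for the equation. The proof also gives more: every itinerary with bounded steps is realized, the kernel may be rough, and the wells may be degenerate.

## 1. Introduction

### The setting

Let $\frac12<s_0\le s<1$. Let $K$ be an even measurable kernel with

$$
\frac{\theta_0(1-s)\,\mathbf 1_{\{|z|\le\rho_0\}}}{|z|^{1+2s}}\le K(z)\le\frac{\Theta_0(1-s)}{|z|^{1+2s}},
\qquad 0<\theta_0\le\Theta_0,\quad 0<\rho_0\le1. \tag{1}
$$

Let $W\in C^1(\mathbb R^n)$ be $\mathbb Z^n$-periodic, zero on $\mathbb Z^n$ and positive elsewhere. Let

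$$a(x)=a_1+a_2\cos(\varepsilon x),\qquad a_1>a_2>0 .$$

For $u,v:\mathbb R\to\mathbb R^n$ put

$$
B(u,v)=\iint K(x-y)\,\big(u(x)-u(y)\big)\cdot\big(v(x)-v(y)\big)\,dx\,dy,
$$

$$
E(u)=B(u,u),\qquad I(u)=E(u)+\int a\,W(u).
$$

As in [1], a *solution* of $\mathcal LQ+a\nabla W(Q)=0$ is a function $Q$ with $E(Q)<\infty$ and

$$
2B(Q,\psi)+\int a\,\nabla W(Q)\cdot\psi=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R,\mathbb R^n). \tag{2}
$$

### Previous results

**Theorem A** (Dipierro–Patrizi–Valdinoci [1, Theorem 1.1]). *Assume in addition that $|K'(z)|\le\Theta_1|z|^{-2-2s}$, that $W\in C^{1,1}$, and that $c_0|q|^2\le W(q)\le C_0|q|^2$ near $0$. Let $\varepsilon>0$ be small. Given $\xi_1\in\mathbb Z^n$ and $N\ge2$, there are $\xi_2,\dots,\xi_N\in\mathbb Z^n$ with $\xi_{i+1}\ne\xi_i$, points $b_1,\dots,b_{2N-2}$ with $b_{i+1}\ge b_i+3$, and a solution $Q$ such that*

- *$Q(-\infty)=\xi_1$ and $Q(+\infty)=\xi_N$;*
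- *$|Q-\xi_1|\le\frac14$ on $(-\infty,b_1]$ and $|Q-\xi_N|\le\frac14$ on $[b_{2N-2},\infty)$;*
- *$|Q-\xi_{i+1}|\le\frac14$ on $[b_{2i},b_{2i+1}]$ for $1\le i\le N-2$.*

The quantitative version [1, Theorem 10.3] is uniform in $s\in[s_0,1)$. It allows any itinerary with $\xi_{i+1}\in\mathcal A(\xi_i)$, where $\mathcal A(\xi)$ is the set of wells other than $\xi$ that are cheapest to reach from $\xi$.

The only proof I know of is the original one. The surveys [2, 3] report the result, and [4] extends the method to scalar heteroclinics with $\frac14<s\le\frac12$. For ordinary differential equations with slowly oscillating coefficients, see Rabinowitz–Coti Zelati [5] and, for degenerate wells, Alessio–Bertotti–Montecchiari [6].

### The result

Put $L=\pi/(2\varepsilon)$ and $a_0=a_1-a_2=\min a$. Divide the line into *hills* and *valleys*:

$$
H_k=[(4k-1)L,(4k+1)L],\qquad V_k=\big((4k+1)L,(4k+3)L\big),\qquad H=\bigcup_{k\in\mathbb Z}H_k .
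$$

Then $a\ge a_0+a_2$ on $H$, and $a=a_0$ at the centre $x_k=(4k+2)L$ of $V_k$.

Fix $D\ge1$ and $0<r\le\frac14$. We call $n,s_0,\theta_0,\Theta_0,\rho_0,a_1,a_2,W,D,r$ the *data*. The additional hypotheses of Theorem A are not assumed.

**Theorem 1.** *There is $\varepsilon_*>0$, depending only on the data, such that the following holds for $0<\varepsilon\le\varepsilon_*$. Let $(\zeta_k)_{k\in\mathbb Z}$ be any sequence in $\mathbb Z^n$ whose steps $d_k=\zeta_{k+1}-\zeta_k$ satisfy $|d_k|\le D$ and vanish for large $|k|$. Then there is a bounded continuous solution $Q$ with $I(Q)<\infty$ such that*

1. *$|Q-\zeta_k|\le r$ on $H_k$ for every $k$;*
2. *$|Q-\zeta_k|\le r$ on $V_k$ whenever $d_k=0$;*
3. *$Q(x)\to\zeta_{\pm\infty}:=\lim_{k\to\pm\infty}\zeta_k$ as $x\to\pm\infty$.*

**Theorem 1 implies Theorem A.** Take any $\xi_1,\dots,\xi_N$ with $0<|\xi_{i+1}-\xi_i|\le D$. Set $\zeta_{-\infty}=\xi_1$ and $d_{3(i-1)}=\xi_{i+1}-\xi_i$, and let all other steps be zero. For $L\ge1$ the conclusions of Theorem A hold with

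$$b_{2i-1}=12(i-1)L+\tfrac16L,\qquad b_{2i}=12(i-1)L+\tfrac{23}{6}L,$$

which are the points used in [1]. The threshold $\varepsilon_*$ is independent of $N$ and $s$.

Every itinerary allowed in [1, Theorem 10.3] is covered. Indeed, a cheapest connection costs no more than a unit linear ramp, so the oscillation bound in Lemma 2(b) below bounds its step independently of $\varepsilon$ and $s$.

### What is new

The proof in [1] uses the Caffarelli–Silvestre regularity theory, a gluing estimate based on Hardy's inequality, "clean points", and a stickiness property of minimizers. It then excludes visits to intermediate wells, and ends with a case analysis in which pieces of the orbit are translated.

The proof in Section 3 needs none of these steps. We write a constrained minimizer as $\Phi+w$, where $\Phi$ is a chain of almost optimal transitions for the *constant* coefficient $a_0$. The competitor is obtained by switching off $w$ around one valley. This shows that the corresponding piece of the minimizer costs little more than the optimal cost for $a_0$. Since $a\ge a_0+a_2$ on the hills, the piece has almost no potential energy there, so it cannot touch the constraint.

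Several ingredients are borrowed. Constrained minimization is the framework of [1, 5]. Comparison with a frozen coefficient is standard in concentration problems, as in [7]. Identity (4) is a variant of the IMS localization formula; see [8] for a nonlocal version. Lemma 3(b) is De Giorgi's slicing trick. No result from these papers is used in the proofs.

## 2. Preliminaries

All trajectories below are continuous. Put $\gamma=2s_0-1\in(0,1)$. The letter $C$ denotes constants that depend only on the data. Note that $\sqrt E$ is a translation-invariant seminorm and that

$$E(u)=\int K(z)\,\|\Delta_zu\|_{L^2}^2\,dz,\qquad \Delta_zu=u(\cdot+z)-u.$$

For an interval $S$ of length $\ell\ge1$, let $\lambda_S$ be the ramp that is $0$ to the left of $S$, affine on $S$, and $1$ to the right of $S$. We have

$$\|\Delta_z\lambda_S\|_{L^2}^2\le\|\Delta_z\lambda_S\|_{L^\infty}\|\Delta_z\lambda_S\|_{L^1}\le\min(1,|z|/\ell)\,|z|.$$

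Integrating against (1) gives

$$
E(\lambda_S)\le\frac{\Theta_0\,\ell^{1-2s}}{2s-1}\le\frac{\Theta_0}{\gamma}\,\ell^{-\gamma}. \tag{3}
$$

For $d\in\mathbb Z^n$, a *$d$-transition* is a function equal to $0$ near $-\infty$ and to $d$ near $+\infty$. Define

$$
I_0(u)=E(u)+a_0\int W(u),\qquad m(d)=\inf\{I_0(u):u\text{ is a }d\text{-transition}\}.
$$

We do not need this infimum to be attained. Call a closed interval of length $1$ *bad for $u$* if it contains a point where $\operatorname{dist}(u,\mathbb Z^n)\ge r/3$.

**Lemma 2.**

(a) *If $|h|\le1$, then $|u(x+h)-u(x)|^2\le C\,E(u)\,|h|^\gamma$.*

(b) *For every $M>0$ there are $\kappa>0$ and $P,R\ge1$, depending only on $M$ and the data other than $D$, with the following property. If $I_0(u)\le M$, then $\int_JW(u)\ge\kappa$ for every bad interval $J$, at most $P$ of the intervals $[j,j+1]$, $j\in\mathbb Z$, are bad, and $\operatorname{osc}u\le R$.*

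*Proof.* (a) This is the usual Morrey embedding. We prove it to show that the constant is uniform in $s$. Assume $E(u)<\infty$ and $h\ne0$. The set of $z$ with $\Delta_zu\in L^2$ is an additive group containing almost every point of $[-\rho_0,\rho_0]$, so it is $\mathbb R$.

Put $U=\widehat{\Delta_hu}/(e^{ih\omega}-1)$. From $\Delta_z\Delta_hu=\Delta_h\Delta_zu$ we get $\widehat{\Delta_zu}=(e^{iz\omega}-1)U$ for every $z$. By Plancherel's theorem,

$$E(u)=\int\sigma|U|^2\,d\omega,\qquad \sigma(\omega)=\int K(z)\,|e^{iz\omega}-1|^2\,dz .$$

For $|z|\le t:=\min(\rho_0,1/|\omega|)$ we have $|e^{iz\omega}-1|^2\ge z^2\omega^2/2$. Hence $\sigma(\omega)\ge\frac{\theta_0}2\omega^2t^{2-2s}\ge\frac{\theta_0}2\omega^2t^{1-\gamma}$. Fourier inversion and the Cauchy–Schwarz inequality give

$$
\|\Delta_hu\|_\infty^2\le E(u)\int\frac{|e^{ih\omega}-1|^2}{\sigma(\omega)}\,d\omega
\le CE(u)\int\min(4,h^2\omega^2)\big(\omega^{-2}+|\omega|^{-1-\gamma}\big)d\omega\le CE(u)|h|^\gamma .
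$$

(b) By (a), a bad interval contains a subinterval of fixed length on which $\operatorname{dist}(u,\mathbb Z^n)\ge r/6$. There $W(u)$ is bounded below by a positive constant. This gives $\kappa$, and we may take $P=\lceil M/(a_0\kappa)\rceil$.

On each bad interval $[j,j+1]$ the oscillation of $u$ is at most $\sqrt{CM}$. The rest of the line has at most $P+1$ components, and on each of them $u$ stays within $r/3$ of a single lattice point. So we may take $R=P\sqrt{CM}+P+1$. ∎

From now on

$$M=1+\Theta_0D^2/\gamma+a_0\max W,$$

so $\kappa,P,R$ depend only on the data. Testing with $d\lambda_{[0,1]}$ shows that $m(d)\le M-1$ for $|d|\le D$.

For intervals $S,S'$ of equal length, with $S$ to the left of $S'$, define

$$\chi_{S,S'}=\sin^2\!\Big(\frac\pi2(\lambda_S-\lambda_{S'})\Big).$$

This cutoff is $1$ between $S$ and $S'$. It is $0$ to the left of $S$ and to the right of $S'$. Also put $W^*(q)=\max_{0\le t\le1}W(tq)$.

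**Lemma 3.** *Let $0<\eta<1$, and let $\ell\ge1$ be the least integer with $\pi^2\Theta_0\ell^{-\gamma}/\gamma\le\eta$.*

(a) *Let $\chi=\chi_{S,S'}$ with $|S|=|S'|=\ell$. If $w$ is bounded and $E(w)<\infty$, then $E(\chi w)<\infty$ and*

$$B\big(\chi w,(1-\chi)w\big)\ge-\eta\|w\|_\infty^2 .$$

(b) *There is $L_0\ge\ell$, depending only on $\eta$ and the data, with the following property. If $|w|\le r$ on an interval $G$ of length at least $L_0$, then $G$ contains an interval $S$ of length $\ell$ with*

$$\int_SW^*(w)\le\eta\Big(1+\int_GW(w)\Big).$$

*Proof.* (a) Write $\chi=\sin^2\vartheta$ with $\vartheta=\frac\pi2(\lambda_S-\lambda_{S'})$. By (3), $E(\vartheta)\le\eta$. Since $|\Delta_z(\chi w)|\le|\Delta_zw|+\|w\|_\infty|\Delta_z\vartheta|$, we have $E(\chi w)<\infty$.

For $X,Y\in\mathbb R^n$ and $p,q\in\mathbb R$, expanding both sides shows that

$$
\begin{aligned}
&(X\sin^2p-Y\sin^2q)\cdot(X\cos^2p-Y\cos^2q)\\
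&\qquad=|X\sin p\cos p-Y\sin q\cos q|^2-\sin^2(p-q)\,X\cdot Y .
\end{aligned}\tag{4}
$$

The right side is at least $-|p-q|^2|X||Y|$. Take $X=w(x)$, $Y=w(y)$, $p=\vartheta(x)$, $q=\vartheta(y)$, and integrate against $K(x-y)$.

(b) There is $A\ge1$ such that $W^*\le\eta/\ell+AW$ on $\{|q|\le r\}$. Indeed, $W^*\le\eta/\ell$ near $0$, and $W$ has a positive lower bound on the rest of this ball. Put $L_0=\ell\lceil A/\eta\rceil$. Among $\lceil A/\eta\rceil$ non-overlapping subintervals of $G$ of length $\ell$, choose one on which $\int W(w)$ is smallest. ∎

**Lemma 4.** *Let $0<\eta<1$. There is $\Lambda>0$ such that, for every $d\in\mathbb Z^n$ with $|d|\le D$, some $d$-transition $\varphi^d$ is constant on each side of $[-\Lambda,\Lambda]$ and satisfies $I_0(\varphi^d)\le m(d)+\eta$. One can take $\varphi^0=0$, and $\Lambda$ depending only on $\eta$ and the data.*

For a given kernel, $\Lambda$ exists by the definition of $m(d)$, because there are finitely many $d$. This is all that Theorem A needs. The independence of $\Lambda$ from $K$ and $s$ serves only to make $\varepsilon_*$ uniform, and we prove it in Section 4.

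## 3. Proof of Theorem 1

Let $\eta\in(0,1)$ be a small number, to be fixed in Step 3 in terms of the data. The constants $C$ do not depend on $\eta$. Take $\ell,L_0,\Lambda$ from Lemmas 3 and 4. Choose $\varepsilon_*$ so that, for $\varepsilon\le\varepsilon_*$,

$$L\ge\max(2,L_0,2\Lambda),\qquad L^{-\gamma}\le\eta,\qquad\varepsilon^2\Lambda^3\le\eta .$$

### Step 1. The constrained minimizer

Put

$$\varphi_k=\varphi^{d_k}(\cdot-x_k),\qquad\Phi=\zeta_{-\infty}+\sum_k\varphi_k .$$

The sum is finite, so $I(\Phi)<\infty$. Each $\varphi_k$ is $\mathbb Z^n$-valued on $H$, and $\operatorname{osc}\varphi_k\le R$. We have $\Phi=\zeta_k$ on $H_k$, and $\Phi=\zeta_k+\varphi_k$ on

$$T_k:=H_k\cup V_k\cup H_{k+1}=[x_k-3L,\,x_k+3L].$$

The function $W(\varphi_k)$ vanishes outside $[x_k-\Lambda,x_k+\Lambda]$, and $a-a_0\le a_2\varepsilon^2\Lambda^2/2$ on that interval. Therefore

$$I(\varphi_k)\le m(d_k)+C\eta. \tag{5}$$

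Minimize $I(\Phi+w)$ over continuous $w$ satisfying

$$|w|\le r\ \text{ on }H,\qquad|w|\le3R\ \text{ on }\mathbb R. \tag{6}$$

A minimizing sequence is uniformly bounded, and it is equicontinuous by Lemma 2(a). The Arzelà–Ascoli theorem and Fatou's lemma give a minimizer $Q=\Phi+w$. We have $I(Q)<\infty$ and $E(w)<\infty$. Since $W(w)=W(Q)$ on $H$,

$$\delta:=\sup_k\int_{H_k}W(w)<\infty .$$

By Lemma 3(b), choose intervals $S_k\subset H_k$ of length $\ell$ with

$$\int_{S_k}W^*(w)\le\eta(1+\delta). \tag{7}$$

Set

$$\chi_k=\chi_{S_k,S_{k+1}},\qquad v_k=\chi_kw,\qquad u_k=\varphi_k+v_k .$$

Then $v_k$ is supported in $T_k$, so $u_k$ is a $d_k$-transition. On $V_k$ we have $w=v_k$. On $H_k$ we have $w=v_{k-1}+v_k$, and at each point of $H_k\setminus S_k$ one of these two terms is zero.

### Step 2. The comparison

We claim that, for every $k$,

$$I(u_k)\le m(d_k)+C\eta(1+\delta). \tag{8}$$

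The function $w-v_k=(1-\chi_k)w$ satisfies (6), so $I(Q)\le I(Q-v_k)$. Expanding the quadratic form gives

$$
0\ge I(Q)-I(Q-v_k)=I(u_k)-I(\varphi_k)+2B(v_k,w-v_k)+2\sum_{j\ne k}B(v_k,\varphi_j)+\int aF, \tag{9}
$$

where $F=W(Q)-W(Q-v_k)-W(u_k)+W(\varphi_k)$. We bound the last three terms from below.

*The cutoff term.* By Lemma 3(a), $B(v_k,w-v_k)\ge-9R^2\eta$.

*The other transitions.* Let $j\ne k$ and $x\in T_k$. The distance from $x$ to $[x_j-\Lambda,x_j+\Lambda]$ is at least $(4|j-k|-\frac72)L\ge t_j:=|j-k|L/2$. So $\varphi_j(x)=\varphi_j(y)$ when $|x-y|<t_j$. By symmetry and (1),

$$
\begin{aligned}
|B(v_k,\varphi_j)|&=2\Big|\iint K(x-y)\,v_k(x)\cdot\big(\varphi_j(x)-\varphi_j(y)\big)\,dx\,dy\Big|\\
&\le2R\,\|v_k\|_{L^1}\int_{|z|\ge t_j}K\;\le\;CL\,t_j^{-1-\gamma}.
\end{aligned}
$$

The sum over $j\ne k$ is at most $CL^{-\gamma}\le C\eta$.

*The potential term.* Where $\chi_k=0$, we have $v_k=0$ and so $F=0$. Where $\chi_k=1$, we have $Q=\zeta_k+u_k$ and $Q-v_k=\zeta_k+\varphi_k$, so again $F=0$. All other points lie in $S_k\cup S_{k+1}$. There $\Phi$ and $\varphi_k$ are $\mathbb Z^n$-valued, so

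$$F=W(w)-W\big((1-\chi_k)w\big)-W(\chi_kw)\ge-2W^*(w).$$

By (7), $\int aF\ge-C\eta(1+\delta)$.

Inserting these three bounds and (5) into (9) proves (8).

### Step 3. There is little potential energy on the hills

Since $u_k$ is a $d_k$-transition, $I_0(u_k)\ge m(d_k)$. Hence (8) gives

$$
a_2\int_HW(u_k)\le\int(a-a_0)W(u_k)=I(u_k)-I_0(u_k)\le C\eta(1+\delta). \tag{10}
$$

On $H$ we have $W(u_k)=W(v_k)$. By (7) and (10),

$$
\int_{H_k}W(w)\le\int_{H_k}\big(W(v_{k-1})+W(v_k)\big)+\int_{S_k}W^*(w)\le C\eta(1+\delta).
$$

Taking the supremum over $k$ gives $\delta\le C\eta(1+\delta)$. Since $\delta$ is finite, $\delta\le1$ as soon as $C\eta\le\frac12$. Then (8) and (10) yield

$$
I_0(u_k)\le m(d_k)+C_1\eta,\qquad\int_HW(u_k)\le C_1\eta, \tag{11}
$$

with $C_1$ depending only on the data. We fix $\eta$ so small that also $C_1\eta<\min(1,\kappa,a_0\kappa)$.

### Step 4. The constraints are not touched

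By (11), $I_0(u_k)\le M$, so Lemma 2(b) applies to $u_k$. By (11) again, no unit interval contained in $H$ is bad for $u_k$. On $H$ we have $|v_k|\le\frac14$, and therefore

$$|v_k|=\operatorname{dist}(u_k,\mathbb Z^n)<r/3 .$$

Thus $|w|\le2r/3$ on $H$. On $V_k$ we have $|w|=|u_k-\varphi_k|\le2R$, because $u_k$ and $\varphi_k$ vanish near $-\infty$ and have oscillation at most $R$.

Consequently, for $\psi\in C_c^\infty$ and small $|t|$, the function $w+t\psi$ satisfies (6). Differentiating $I(Q+t\psi)$ at $t=0$ gives (2). So $Q$ is a solution, and conclusion 1 holds by (6).

If $d_k=0$, then $m(d_k)=0$, and (11) gives $\int_{\mathbb R}W(u_k)<\kappa$. So $u_k$ has no bad interval, and by continuity $|u_k|<r/3$ everywhere. Since $Q=\zeta_k+u_k$ on $V_k$, conclusion 2 follows.

Finally, $W(Q)$ is integrable, and it is uniformly continuous by Lemma 2(a). Hence it tends to $0$ at $\pm\infty$. By conclusions 1 and 2, $|Q-\zeta_{\pm\infty}|\le r$ near $\pm\infty$. Conclusion 3 follows. ∎

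## 4. Uniformity in the kernel: proof of Lemma 4

It remains to choose $\Lambda$ independently of $K$ and $s$. We do this by shortening the stretches on which an almost optimal transition rests near a well.

Let $0<\eta'<1$, and take $\ell,L_0$ from Lemma 3 applied with $\eta'$. Choose a $d$-transition $u$ with $I_0(u)\le m(d)+\eta'\le M$. Choose $Z\in\mathbb N$ such that $u$ is constant on each side of $[-Z,Z]$. By Lemma 2(b), $[-Z,Z]$ consists of at most $P$ bad unit intervals and at most $P+1$ other intervals, which we call *gaps*. On each gap, $u$ stays within $r/3$ of one lattice point.

Let $[\alpha,\beta]$ be a gap with $\tau:=\beta-\alpha-3L_0>0$. Let $p$ be its lattice point and put $w=u-p$, so that $\|w\|_\infty\le R+1$. Lemma 3(b) gives intervals $S\subset[\alpha,\alpha+L_0]$ and $S'\subset[\beta-L_0,\beta]$ with $\int_{S\cup S'}W^*(w)\le C\eta'$. Write

$$(1-\chi_{S,S'})\,w=f+g,$$

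where $f$ vanishes to the right of $S$ and $g$ vanishes to the left of $S'$. Both have finite energy, as in the proof of Lemma 3(a). That lemma and the choice of $S,S'$ give

$$E(f+g)\le E(u)+C\eta',\qquad\int W(f+g)\le\int W(u)+C\eta' .$$

For $0\le t\le\tau$ let $g_t=g(\cdot+t)$. The supports of $f$ and $g_t$ lie on opposite sides of $S''=[\alpha+L_0,\alpha+L_0+\ell]$. Hence $\int W(f+g_t)$ does not depend on $t$, and

$$
|B(f,g_t)|=2\Big|\iint K(x-y)\,f(x)\cdot g_t(y)\,dx\,dy\Big|\le\|w\|_\infty^2\,E(\lambda_{S''})\le C\eta' .
$$

Since $E(g_\tau)=E(g)$, the $d$-transition $\tilde u=p+f+g_\tau$ satisfies $I_0(\tilde u)\le I_0(u)+C\eta'$. The gap now has length $3L_0$. The part of $u$ to its left is unchanged, and the part to its right has only been translated.

Repeat this for each gap longer than $3L_0$. Every value of every modified function lies within $r/3$ of a value of the original $u$, so the bound $\|w\|_\infty\le R+1$ holds at each stage. After at most $P+1$ stages we obtain a $d$-transition $\varphi$ with

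$$I_0(\varphi)\le m(d)+\eta'+C(P+1)\eta' .$$

It is constant on each side of an interval of length at most $\Lambda:=P+3L_0(P+1)$. Choose $\eta'$ with $\eta'+C(P+1)\eta'\le\eta$, and translate $\varphi$. ∎

## 5. Infinitely many transitions

Because $\varepsilon_*$ does not depend on the number of transitions, we can pass to a limit.

**Corollary 5.** *Let $0<\varepsilon\le\varepsilon_*$, and let $(\zeta_k)_{k\in\mathbb Z}\subset\mathbb Z^n$ be any sequence with $|\zeta_{k+1}-\zeta_k|\le D$. Then there is a continuous $Q$ of at most linear growth that satisfies conclusions 1 and 2 of Theorem 1 and solves the equation in the sense of distributions:*

$$\int Q\cdot\mathcal L\psi+\int a\,\nabla W(Q)\cdot\psi=0\qquad\text{for all }\psi\in C_c^\infty(\mathbb R,\mathbb R^n). \tag{12}$$

*Here $\mathcal L\psi(x)=2\int K(z)\big(2\psi(x)-\psi(x+z)-\psi(x-z)\big)\,dz$.*

*Proof.* Keep $\zeta_0$, replace $d_k$ by $0$ for $|k|>N$, and let $Q_N$ be the solution constructed in Section 3. By Fubini's theorem, (2) gives (12) for $Q_N$.

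On $H_k\cup V_k$ we have $Q_N=\text{const}+u_{k-1}+u_k$, where $E(u_{k-1}),E(u_k)\le M$. So the $Q_N$ are equicontinuous by Lemma 2(a), and $|Q_N(x)-\zeta_0|\le C(1+|x|)$. A subsequence converges locally uniformly, and the limit satisfies conclusions 1 and 2. Since $\mathcal L\psi(x)=O\big((1+|x|)^{-1-2s}\big)$ and $2s>1$, dominated convergence gives (12) for the limit. ∎
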